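\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\MaxCSP}{\textsc{Max CSP}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Inf}{Inf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Threshold for Approximation Resistance of a Random Predicate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many inputs a random $k$-ary predicate must accept before it becomes hard to beat a random assignment. Over every fixed alphabet the answer is $\Theta(k^2)$, which closes the logarithmic gap left by Austrin and H{\aa}stad. Over a large alphabet of size $q$ it is $(1+o_q(1))\,q^2k^2/(4\ln q)$, well below the number needed to support a pairwise independent distribution. The hardness results assume the Unique Games Conjecture.
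\end{abstract}

\section{Introduction}

For some constraint satisfaction problems (CSPs), semidefinite programming does much better than guessing. For others, nothing does. This paper asks where the boundary lies when the predicate is chosen at random.

We identify a $k$-ary predicate over the alphabet $[q]$ with its set $P\subseteq[q]^k$ of accepting inputs. An instance of $\MaxCSP(P)$ is a weighted list of constraints, each of which applies $P$ to literals of $k$ distinct variables. A literal is a variable composed with a permutation of $[q]$, so for $q=2$ it is a variable or its negation. A random assignment satisfies a fraction $|P|/q^k$ of the weight in expectation. We call $P$ \emph{approximable} if a randomized polynomial time algorithm has a strictly larger approximation ratio, and \emph{approximation resistant} if every larger ratio is NP-hard.

H{\aa}stad \cite{Has01} found the first resistant predicates, and later showed under Khot's Unique Games Conjecture (UGC) \cite{Kho02} that a dense random predicate is resistant \cite{Has09}. Very sparse predicates are approximable. In the Boolean case Hast \cite{Hast05} proved this for all predicates with up to about $k$ accepting inputs. The asymptotically optimal ratio $k/2^k$ for general constraints \cite{Bak26,Mak26} covers essentially the same range.

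Austrin and H{\aa}stad \cite{AH11} located the transition for random predicates up to a logarithm. With $C_qk^2$ accepting inputs, a random predicate is likely to support a pairwise independent distribution with uniform marginals. It is then resistant under the UGC, by a theorem of Austrin and Mossel \cite{AM09}. With $c_qk^2/\log k$ accepting inputs it is likely to be approximable. They left the range in between open, and to our knowledge the gap has not been narrowed since. Their algorithm needs the low-degree part of $P$ to be positive on every accepting input, and this fails once the number of such inputs is much larger than $k^2/\log k$.

Raghavendra \cite{Rag08} showed under the UGC that resistance is decided by one semidefinite program. Austrin and Khot \cite{AK13} made this explicit for even Boolean predicates on $k$-partite instances, and Khot, Tulsiani and Worah \cite{KTW14} developed that approach further. The idea of \cite{AK13} is that both sides of the problem are governed by monomials in the pairwise correlations of a distribution on $P$, one monomial for each multigraph. An algorithm collects a monomial by multiplying Gaussian projections, and the soundness of a dictatorship test is a sum of the same monomials. We apply this idea to random predicates.

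\subsection{Our Contribution}

A \emph{random predicate of size $m$} is $P=\{y^1,\dots,y^m\}$, where the $y^l$ are independent and uniform in $[q]^k$. Our first result removes the logarithm.

\begin{theorem}\label{thm:one}
For every $q\ge2$ there is $c_q>0$ such that a random predicate of size $1\le m\le c_qk^2$ is approximable with probability $1-o(1)$ as $k\to\infty$.
\end{theorem}

With \cite{AH11}, this places the transition at $\Theta(k^2)$ for every alphabet. For large alphabets we also find the constant.

\begin{theorem}\label{thm:two}
For every $\epsilon\in(0,1)$ there is $q_0$ such that for all $q\ge q_0$ and $k\ge k_0(q,\epsilon)$, a random predicate of size $m$ is, with probability at least $1-\epsilon$,
\begin{enumerate}
\item approximable, if $m\le(1-\epsilon)\dfrac{q^2k^2}{4\ln q}$;
\item approximation resistant assuming the UGC, if $m\ge(1+\epsilon)\dfrac{q^2k^2}{4\ln q}$.
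\end{enumerate}
\end{theorem}

Pairwise independence cannot explain the second part, since it needs more points by a factor of at least $(2-o_q(1))\ln q$.

\begin{proposition}\label{prop:pi}
Fix $q\ge 2$ and $\epsilon>0$. With probability $1-o(1)$, a random predicate of size $m\le(1-\epsilon)\binom k2(q-1)^2$ supports no pairwise independent distribution with uniform marginals.
\end{proposition}

A proof of the UGC was recently announced \cite{OAI26}. We keep it as a stated hypothesis. The algorithms do not depend on it.

\subsection{Proof Ideas}

The pairwise correlations of a distribution on $[q]^k$ form a vector of dimension $D=\binom k2(q-1)^2$. Put $\beta=m/D$. After scaling, the quadratic part of $P$ at an accepting input is $1+X$, where $X$ is roughly Gaussian with variance $\beta$. Call the input \emph{bad} if this value is negative. Roughly a fraction $\pi=\exp(-1/(2\beta))$ of the accepting inputs are bad.

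\paragraph{Algorithm.}
The rounding of \cite{AK13} for a single edge collects the quadratic part. It fails only on local distributions that favor bad inputs. Such a distribution is concentrated on few points, so its correlations are large. We show that a second rounding then gains a factor exponential in the size of the correlations, and pays only for the missing entropy of the distribution. A mixture of the roundings wins in all cases.

\paragraph{Hardness.}
We build the dictatorship test from the bad inputs and expand its soundness over multigraphs. In \cite{AK13} every term is made to vanish. Here we make the sum nonpositive. Single edges give a negative term, and for large $q$ it outweighs all larger matchings. The other multigraphs contribute little, but resistance tolerates no positive error at all. We absorb them by correlating one pair of coordinates against the sign of its Fourier coefficient. This device is the $\{i,j\}$-negativity of Austrin and H{\aa}stad \cite{AH12}.

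\paragraph{Source of the constant.}
The correlations of the bad inputs have squared norm about $1/(\beta\pi)$. Rounding to $q$ symbols retains at most a fraction of about $2\ln q/q$ of a small correlation. Up to logarithms, the second rounding helps exactly when $\pi<1/q$, that is, when $\beta<1/(2\ln q)$.

\subsection{Discussion}

\paragraph{On small alphabets.}
For fixed $q$, and in particular for $q=2$, we determine the threshold only up to a constant factor. We do not know whether it is sharp there.

\paragraph{On literals.}
For $q>2$ one sometimes allows only cyclic shifts as literals. Our algorithms cover that case. The second part of Theorem~\ref{thm:two} uses all permutations.

\subsection{Outline}

Section~\ref{sec:notation} fixes notation and lists the known results that we use. Section~\ref{sec:random} proves estimates for random points, including Proposition~\ref{prop:pi}. The algorithms are in Section~\ref{sec:alg} and the hardness proof is in Section~\ref{sec:hard}.

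\section{Notation and definitions}\label{sec:notation}

Put $p=q-1$. Fix $\iota(1),\dots,\iota(q)\in\R^p$ with $\ip{\iota(a),\iota(b)}=q\mathbf 1_{a=b}-1$. For uniform $a$, the vector $\iota(a)$ has mean zero and identity covariance. Permutations of $[q]$ act orthogonally and irreducibly on $\R^p$. For $y\in[q]^k$ let $v(y)=(\iota(y_i))_{i\le k}\in\R^{kp}$.

Let $\cH$ be the space of symmetric $k\times k$ block matrices with $p\times p$ blocks and zero diagonal blocks. It has dimension $D=\binom k2p^2$. We give it the inner product $\ip{A,B}=\frac12\tr AB$, with norm $|A|$. We write $\|A\|$ for the operator norm, $|A_{ij}|$ and $|A_i|$ for the Frobenius norms of a block and a block row, and $|A|_4=(\sum_{i<j}|A_{ij}|^4)^{1/4}$.

Define $\phi(y)\in\cH$ by $\phi(y)_{ij}=\iota(y_i)\iota(y_j)^T$ for $i\ne j$. Then $|\phi(y)|^2=D$. For uniform $y$, the coordinates of $v(y)$ and of the blocks $\phi(y)_{ij}$ with $i<j$ are centered and orthonormal. For a distribution $\lambda$ on $[q]^k$, let $|\lambda|$ be the Euclidean norm of its vector of probabilities. We put
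\[
\beta=\frac mD,\qquad \phi_l=\phi(y^l),\qquad U=\frac1D\sum_{l=1}^m\phi_l,\qquad A(\lambda)=\E_{y\sim\lambda}\phi(y).
\]
We only need to treat $m=O(k^2)$, so we may assume that the $y^l$ are distinct.

In $O(\cdot)$ and $o(\cdot)$ we let $k\to\infty$ with $q$ and the other constants fixed. The constants $c_0,c_1,C_1,C_2$ are absolute, and $C_\delta$ denotes a constant depending only on $\delta$. We write $\|X\|_t$ for the $L^t$ norm. We write $X\prec a$, or $X=O_\prec(a)$, if for all fixed $\gamma,t>0$ we have $\Pr[|X|>k^\gamma a]\le k^{-t}$ for large $k$. Such bounds survive a union over polynomially many events.

\subsection{The SDP relaxation}

The basic SDP has a vector $\mathbf s_{x,a}$ for each variable $x$ and symbol $a$. For each constraint it has a distribution on assignments to the variables of that constraint. Whenever $x$ and $x'$ (possibly equal) occur in the constraint, it requires $\ip{\mathbf s_{x,a},\mathbf s_{x',b}}=\Pr[x=a,\ x'=b]$. It maximizes the weighted probability that these local assignments are satisfying.

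Given a solution, draw a standard Gaussian vector $\mathbf g$ and put
\[
\gamma_x=\sum_a\iota(a)\ip{\mathbf g,\mathbf s_{x,a}}.
\]
Fix a constraint and let $\lambda$ be the local distribution of its literals. After the permutations of the literals are applied, its $k$ vectors $\gamma_x$ have joint covariance $\rho=\E_\lambda vv^T$. The off-diagonal blocks of $\rho$ form $A(\lambda)$. All our roundings commute with permutations of $[q]$, so literals need no further attention in the algorithm.

\subsection{The Unique Games Conjecture}

A unique game is a bipartite multigraph with a permutation $\sigma_e$ of $[R]$ on each edge $e=(u,u')$. A labeling $\ell$ satisfies $e$ if $\ell(u')=\sigma_e(\ell(u))$. The UGC asserts that for each $\xi>0$ there is an $R$ for which it is NP-hard to tell games of value at least $1-\xi$ from games of value at most $\xi$. By adding a dummy coordinate to the labels, we may take $R$ arbitrarily large.

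\subsection{Analytic Tools}

We use the Burkholder, Efron--Stein and matrix Bernstein \cite{Tro12} inequalities freely. We also use hypercontractivity \cite{OD14}: for $t\ge2$, a polynomial of degree $d$ on $[q]^k$ satisfies $\|F\|_t\le(qt)^{d/2}\|F\|_2$. In Gaussian space the factor is $t^{d/2}$.

A function $F$ on a power of a finite probability space is a multilinear polynomial in an orthonormal basis containing $1$. Let $\tilde F$ be the result of substituting independent standard Gaussians for the nonconstant basis functions.

\begin{theorem}[Invariance principle \cite{MOO10,IM12}]\label{thm:inv}
Fix a finite probability space $\Omega$, a Lipschitz function $\Psi:\R^K\to\R$, a degree $d$ and $\gamma>0$. There is $\tau>0$ with the following property. If every coordinate of $F:\Omega^R\to\R^K$ has degree at most $d$, variance at most $1$ and influences at most $\tau$, then $|\E\Psi(F)-\E\Psi(\tilde F)|\le\gamma$.
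\end{theorem}

Hypercontractivity upgrades this to convergence of moments. Diagonalizing a Gaussian quadratic form then gives the following.

\begin{fact}\label{fact:clt}
Let $B\in\cH$ satisfy $|B|=O(1)$ and $\max_i|B_i|=o(1)$. Then $\|\ip{B,\phi}\|_t\le t|B|+o(1)$ for fixed $t\ge2$. If also $\|B\|=o(1)$, then $\ip{B,\phi}$ is asymptotically $N(0,|B|^2)$, in distribution and in moments.
\end{fact}

\begin{theorem}[Restricted isometry \cite{ALPT11}]\label{thm:rip}
Let $X_1,\dots,X_D\in\R^D$ be independent and centered, with $|X_l|^2=D$. Suppose that $\ip{X_l,z}$ has subexponential norm at most $\psi$ for all unit $z$, where $\psi\ge1$. There are absolute $c,C>0$ such that for $s\le D$, with probability at least $1-C\exp(-c\sqrt s)$, every $z$ with at most $s$ nonzero entries satisfies
\[
\Big|\,\frac1D\big|\textstyle\sum_lz_lX_l\big|^2-|z|^2\Big|\le C\psi^2\sqrt{s/D}\,\log(3D/s)\,|z|^2.
\]
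\end{theorem}

\begin{theorem}[F\"ollmer's drift; see \cite{Leh13}]\label{thm:drift}\leavevmode
\begin{enumerate}
\item Let $g$ be a standard Gaussian vector, let $\Pr[g\in C]=1/q$, and put $F_t(x)=\Pr[x+\sqrt{1-t}\,g\in C]$. For a standard Brownian motion $W$, the equation $X_t=W_t+\int_0^tb_s\,ds$ with $b_t=\nabla\ln F_t(X_t)$ has an adapted solution. It satisfies $X_1\in C$ almost surely and $\E\int_0^1|b_t|^2dt=2\ln q$. On $[0,1)$ the drift $b$ is a martingale, with $b_0=\E[g\mid g\in C]$ and $db_t=\nabla^2\ln F_t(X_t)\,dW_t$.
\item Let $W$ be a Brownian motion with nonsingular covariance $\Sigma$. If $b$ is adapted and $W_1+\int_0^1b_t\,dt\in C$ almost surely, then $\ln\Pr[W_1\in C]\ge-\frac12\E\int_0^1b_t^T\Sigma^{-1}b_t\,dt$.
\end{enumerate}
\end{theorem}

\subsection{Products of Gaussians}

\begin{definition}
A \emph{strategy} is a family of nonnegative functions $\omega_a$ on $\R^p\otimes\R^R$, for $a\in[q]$ and any $R$, such that $\sum_a\omega_a=q$ and $\omega_{\sigma a}(\sigma g)=\omega_a(g)$ for all permutations $\sigma$. For $A\in\cH$ with $\Id+A\succeq0$, put
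\[
L_A(y)=\E\prod_{i=1}^k\omega_{y_i}(g_i),\qquad (g_1,\dots,g_k)\sim N\big(0,(\Id+A)\otimes\Id_R\big).
\]
\end{definition}

Each $\omega_a$ has mean $1$. Its Hermite part $\omega_a^{(d)}$ of degree $d\ge1$ is represented by a symmetric tensor $h_{a,d}$, normalized so that $|h_{a,d}|^2=\|\omega_a^{(d)}\|_2^2=:W_d$. We have $\sum_{d}W_d\le q$ and $\sum_ah_{a,d}=0$. By symmetry,
\begin{equation}\label{eq:sym}
\ip{h_{a,d},h_{b,d}}=W_d\ip{\iota(a),\iota(b)}/p.
\end{equation}
The stabilizer of $a$ fixes $h_{a,1}$, so $h_{a,1}=\iota(a)\otimes z$ for some $z\in\R^R$. Put $\theta=|z|^2=W_1/p$. Jensen's inequality under the density $\omega_a\le q$ gives
\[
W_1\le\ln\E\big[\omega_a(g)\exp\ip{h_{a,1},g}\big]\le\ln q+W_1/2.
\]
Hence $\theta\le\theta_*:=2\ln q/p$.

By Wick's formula \cite{Jan97}, $L_A(y)$ expands as a sum over loopless multigraphs on $[k]$. If $G$ has degrees $d_i$ and edge multiplicities $m_{ij}$, its term is
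\begin{equation}\label{eq:wick}
\frac{\prod_i\sqrt{d_i!}}{\prod_{i<j}m_{ij}!}\times
\big(\text{contraction of the tensors }h_{y_i,d_i}\text{ with }A_{ij}\otimes\Id_R\text{ on each edge }ij\big).
\end{equation}
By Cauchy--Schwarz, a contraction is at most the product of the norms of its tensors and the operator norms of its matrices. We check convergence of the sum when we use it.

\begin{theorem}[Gaussian H\"older inequality \cite{CDP15}]\label{thm:holder}
If $g_1,\dots,g_k$ are standard Gaussian vectors that are jointly Gaussian with covariance at most $2\,\Id$, then $\E\prod_i|F_i(g_i)|\le\prod_i\|F_i\|_2$.
\end{theorem}

\section{Correlations of Random Points}\label{sec:random}

By hypercontractivity, Theorem~\ref{thm:rip} applies to the $\phi_l$ with $\psi$ an absolute multiple of $q$. So if $m\le D$ and $s$ is a small absolute multiple of $D/q^5$, then with probability $1-o(1)$,
\begin{equation}\label{eq:rip}
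\tfrac12D|z|^2\le\big|\textstyle\sum_lz_l\phi_l\big|^2\le\tfrac32D|z|^2\quad\text{for all $s$-sparse }z.
\end{equation}

\begin{lemma}\label{lem:norm}
Assume \eqref{eq:rip}. For a distribution $\lambda$ on $P$ put $x(\lambda)=\sqrt D|\lambda|$. Then
\[
x(\lambda)/\sqrt2-C_1q^{5/2}\le|A(\lambda)|\le\sqrt{3/2}\,x(\lambda)+C_1q^{5/2}.
\]
\end{lemma}

\begin{proof}
Sort the probabilities in decreasing order and cut them into groups of size $s$. Each group after the first has Euclidean norm at most $s^{-1/2}$ times the mass of the previous group. These norms sum to at most $s^{-1/2}$. Apply \eqref{eq:rip} to each group and use the triangle inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pi}]
Such a distribution has $A(\lambda)=0$, so it suffices to show that the $\phi_l$ are linearly independent. Fix $l$ and let $\Pi$ project onto the span of the other vectors. Then $\E|\Pi\phi_l|^2\le m$. Resampling $y^l_i$ changes $|\Pi\phi_l|^2$ by $O(\sqrt k\,|(\Pi\phi_l)_i|+k)$. By Efron--Stein, the variance given $\Pi$ is $O(k^3)$. Hence $\Pr[|\Pi\phi_l|^2=D]=O(1/k)$.

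With probability $1-o(1)$, at most $k^{3/2}$ of the vectors therefore lie in the span of the others. A linear dependence can involve only these vectors, and \eqref{eq:rip} excludes that.
\end{proof}

We next study weighted averages. For $S\subseteq[m]$ and $w:[q]^k\to\R$, put $A_S[w]=\frac1{|S|}\sum_{l\in S}w(y^l)\phi_l$.

\begin{lemma}\label{lem:avg}
Let $|S|=n=\Theta(k^2)$, and let $w$ be a fixed function with $\|w\|_t=O(\sigma)$ for every fixed $t$. Put $\bar A=\E[w\phi]$. Then $|\bar A|\le\|w\|_2$ and
\[
|A_S[w]|^2=|\bar A|^2+\frac Dn\|w\|_2^2+O_\prec(\sigma^2/k).
\]
If $\max|w|=O(1)$, then $\|A_S[w]-\bar A\|\prec k^{-1/2}$, and each block of $A_S[w]-\bar A$ has $L^t$ norm $O(1/k)$ for every fixed $t$.
\end{lemma}

\begin{proof}
The first bound is Bessel's inequality. With $\xi_l=w(y^l)\phi_l-\bar A$,
\[
|A_S[w]|^2=|\bar A|^2+\frac2n\sum_l\ip{\bar A,\xi_l}+\frac1{n^2}\sum_l|\xi_l|^2+\frac2{n^2}\sum_l\Big\langle\xi_l,\sum_{j<l}\xi_j\Big\rangle.
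\]
H\"older's inequality and hypercontractivity give $\|\ip{B,\xi_l}\|_t=O(\sigma|B|)$ for fixed $B$. By Burkholder's inequality, $|\sum_{j<l}\xi_j|$ has $L^t$ norm $O(\sigma\sqrt{nD})$. Another application shows that each of the three random terms differs from its mean by $O(\sigma^2/k)$ in $L^t$. The means are $0$, $(D\|w\|_2^2-|\bar A|^2)/n$ and $0$.

The operator norm bound is matrix Bernstein, since $\|\phi\|$ and $\|\E\phi^2\|$ are $O(k)$. Each block of $A_S[w]-\bar A$ is an average of $n$ independent, centered, bounded terms.
\end{proof}

In particular, let $|S_0|=\Theta(k^2)$ and $u=\frac1D\sum_{l\in S_0}\phi_l$. Then $|u|^2=|S_0|/D+O_\prec(1/k)$ and $\|u\|\prec k^{-1/2}$. By Fact~\ref{fact:clt}, $\ip{u,\phi(y)}$ is asymptotically $N(0,|S_0|/D)$ for a fresh point $y$.

\begin{lemma}\label{lem:tilt}
Let $u$ be as above, and let $S$ be disjoint from $S_0$ with $|S|=\Theta(k^2)$. Let $\psi$ be a fixed function with $\psi,\psi',\psi''$ bounded, and put $w=\psi(\ip{u,\phi})$. Then each block of $A_S[w]$ has $L^t$ norm $O(1/k)$ for every fixed $t$, and
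\[
\|A_S[w]\|+\big|\avg_{l\in S}w(y^l)v(y^l)\big|\prec k^{-1/2}.
\]
\end{lemma}

\begin{proof}
Condition on $u$. The deviations from the means are covered by Lemma~\ref{lem:avg} and Hoeffding's inequality. It remains to bound $\bar A$ and $\E[wv]$. Write $X=\ip{u,\phi}=\frac12v^Tuv$. The $L^t$ norms of $|u_{ij}|$ and $|u_i|$ are $O(1/k)$ and $O(k^{-1/2})$.

For $i\ne j$ write $X=X_0+s_i+s_j+v_i^Tu_{ij}v_j$, where $X_0$ involves neither $y_i$ nor $y_j$, and $s_i,s_j$ collect the other terms involving $y_i,y_j$ respectively. Then
\[
\psi(X)-\psi(X_0+s_i)-\psi(X_0+s_j)+\psi(X_0)=O(|u_{ij}|+|s_is_j|).
\]
The last three terms on the left are orthogonal to $\phi_{ij}$. So $|\bar A_{ij}|=O(|u_{ij}|+|u_i||u_j|)$, which gives the first claim.

The vector $(uv)_i$ does not depend on $y_i$. Taylor expansion in $v_i$ gives $\E_{y_i}[\psi(X)v_i]=\psi'(X)(uv)_i+z_i$, where $|z_i|=O(|(uv)_i|^2)$. Therefore $\E[wv]=u\E[\psi'(X)v]+\E z$, and $\bar A$ is the off-diagonal part of $u\E[\psi'(X)vv^T]+\E[zv^T]$. Since $\E vv^T=\Id$, the vector and the matrix both have norm
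\[
O\big(\|u\|+(\E|z|^2)^{1/2}\big)=O\Big(\|u\|+\big(\textstyle\sum_i|u_i|^4\big)^{1/2}\Big)\prec k^{-1/2}.
\]
Deleting the diagonal blocks at most doubles the operator norm.
\end{proof}

\section{Algorithm}\label{sec:alg}

The \emph{value} of a rounding on a constraint is the probability that it satisfies the constraint, divided by $m/q^k$.

\subsection{Rounding Correlations}

\emph{Linear rounding} is the monomial rounding of \cite{AK13} for one edge, applied to all variables at once. In this form it goes back to \cite{CW04,Hast05}. It assigns the symbol $a$ to $x$ with probability $(1+\zeta\ip{\iota(a),\gamma_x})/q$. If one of these numbers is negative, it uses a uniform symbol. Expanding the product over a constraint shows that, for fixed $P$ and uniformly in $\lambda$, its value is
\begin{equation}\label{eq:linear}
1+\frac{\zeta^2}{\beta}\ip{A(\lambda),U}+o(\zeta^2)\qquad\text{as }\zeta\to0.
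\end{equation}

\emph{Cell rounding} has a parameter $K\ge2$. Put $\eta=c_1/K$, where $c_1\le1/2$ is small. A variable is \emph{$K$-balanced} if each symbol has SDP probability at most $K/q$. In that case the covariance $\rho_{xx}$ of $\gamma_x$ is at most $K\,\Id$.

Select some set of $K$-balanced variables. For a selected $x$, let $g_x$ be $\sqrt\eta\,\gamma_x$ plus an independent $N(0,\Id-\eta\rho_{xx})$ vector. For any other $x$, let $g_x$ be an independent standard Gaussian. Assign to $x$ the symbol $a$ that maximizes $\ip{\iota(a),g_x}$.

In a given constraint, let $I$ be the set of selected coordinates. Let $A_I$ be $A(\lambda)$ with all blocks outside $I\times I$ set to zero. The vectors $g_x$ have covariance $\Sigma=\Id+\eta A_I\succeq\Id/2$. Denote the value by $\val_K(\lambda,I)$.

\begin{lemma}\label{lem:cell}
For any predicate $P$ with $m$ accepting inputs and any distribution $\lambda$ on $P$,
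\[
\val_K(\lambda,I)\ge\frac{\exp(Q/q)}{m|\lambda|^2},\qquad\text{where }Q=\tr\big((\Sigma-\Id)^2\Sigma^{-1}\big).
\]
\end{lemma}

\begin{proof}
Let $q^{-k}L(y)$ be the probability of the outcome $y$. By Jensen's inequality,
\[
\sum_{y\in P}L(y)\ge\E_\lambda\frac{L(y)}{\lambda(y)}\ge\frac{\exp(\E_\lambda\ln L)}{|\lambda|^2}.
\]
We show that $\E_\lambda\ln L\ge Q/q$. Coordinates outside $I$ affect neither $L$ nor $Q$, so assume $I=[k]$.

Fix $y$ and let $W$ be a Brownian motion with covariance $\Sigma$. Each block $W_i$ is a standard Brownian motion. Give it the drift of Theorem~\ref{thm:drift}(1) for the cell that is rounded to $y_i$. Apply part (2) of that theorem to the combined drift $b$. With $M=\Id-\Sigma^{-1}$, this gives
\[
\ln L(y)\ge\frac12\E\int_0^1b_t^TMb_t\,dt.
\]

By symmetry, $b_0=\sqrt{\theta_0}\,v(y)$, where $p\sqrt{\theta_0}=\E\max_a\ip{\iota(a),g}$. This expectation is of order $\sqrt{q\ln q}$, so $\theta_0\ge c_0\ln q/p$. Also $db_t=\Gamma_t\,dW_t$, where $\Gamma_t$ is symmetric and block diagonal. Define $\cE(Y)=\E_{y\sim\lambda}\int_0^1(1-t)\E[\Gamma_tY\Gamma_t]\,dt$. The It\^o isometry gives
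\begin{equation}\label{eq:ito}
2\E_\lambda\ln L\ge\theta_0\tr M\rho+\tr M\cE(\Sigma).
\end{equation}

For the first term, $\tr MA(\lambda)=Q/\eta$. The diagonal blocks of $M$ are those of $-(\Sigma-\Id)^2\Sigma^{-1}$, and $\rho_{ii}\preceq K\,\Id$. Hence $\tr M\rho\ge(1/\eta-K)Q$.

For the second term, note that $\cE(\Id)$ is block diagonal. If $y_i$ were uniform, its $i$th block would be scalar by symmetry, with trace at most $2\ln q$. Balance therefore gives $\cE(\Id)\preceq\tau\,\Id$ with $\tau=2K\ln q/p$.

Let $z_\alpha$ be an orthonormal eigenbasis of $\Sigma$, with eigenvalues $\sigma_\alpha\ge1/2$. The numbers $c_{\alpha\alpha'}=z_\alpha^T\cE(z_{\alpha'}z_{\alpha'}^T)z_\alpha$ are symmetric and nonnegative, with row sums at most $\tau$. Since $\Sigma-\Id$ has zero diagonal blocks, $\sum c_{\alpha\alpha'}(\sigma_{\alpha'}-1)=\tr(\Sigma-\Id)\cE(\Id)=0$. Thus
\[
\tr M\cE(\Sigma)=\sum c_{\alpha\alpha'}\Big(1-\frac{\sigma_{\alpha'}}{\sigma_\alpha}\Big)
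=-\frac12\sum c_{\alpha\alpha'}\frac{(\sigma_\alpha-\sigma_{\alpha'})^2}{\sigma_\alpha\sigma_{\alpha'}}\ge-4\tau Q.
\]
The last step uses $(\sigma-\sigma')^2/(\sigma\sigma')\le4(\sigma-1)^2/\sigma+4(\sigma'-1)^2/\sigma'$ for $\sigma,\sigma'\ge1/2$.

The right side of \eqref{eq:ito} is now at least $(c_0/c_1-c_0-8)KQ\ln q/p$. For small $c_1$ this is at least $2Q/q$.
\end{proof}

\subsection{Setup for the Algorithm}

Put $x_0=C_2q^3$, where $C_2$ is large. We first treat concentrated distributions, taking $K=q$ and selecting all variables.

\begin{lemma}\label{lem:conc}
Assume $m\le D$ and \eqref{eq:rip}. If $x=x(\lambda)\ge x_0$, then $\val_q(\lambda,[k])\ge x^2$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:norm} gives $|A(\lambda)|\ge x/2$. So $\Sigma-\Id$ has Frobenius norm $F\ge c_1x/(\sqrt2q)\ge1$, and $Q\ge F^2/(1+F)\ge F/2$. By Lemma~\ref{lem:cell}, the value is at least $\exp(c_1x/(3q^2))/x^2$. Since $x/q^2\ge C_2^{2/3}x^{1/3}$, this is at least $x^2$ for large $C_2$.
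\end{proof}

For the other distributions we take $K=3$. Call $I$ \emph{admissible} if every coordinate in $I$ is $3$-balanced and no coordinate outside $I$ is $\frac32$-balanced. Given $\epsilon$, fix $\delta\in(0,1/4)$ with $(1-4\delta)^2\ge(1+\delta)(1-\epsilon/2)$.

\begin{lemma}\label{lem:spread}
Let $q$ be large in terms of $\epsilon$, and let $x_0^{-2}\le\beta\le(1-\epsilon/2)/(2\ln q)$. With probability at least $1-3/q-o(1)$ the following holds. For every $\lambda$ on $P$ with $x(\lambda)\le x_0$ and $\ip{A(\lambda),U}<\delta$, and every admissible $I$,
\[
\val_3(\lambda,I)\ge\exp(q^{\delta/2}).
\]
\end{lemma}

\begin{proof}
These distributions have $m|\lambda|^2\le q^7$. Put $t=2\ln q$. For any random variables $Z_1,\dots,Z_m$, with probability at least $1-1/q$, all these $\lambda$ satisfy
\begin{equation}\label{eq:transfer}
\Big(\E_{l\sim\lambda}Z_l^2\Big)^{1/2}\le\big(m|\lambda|^2\avg_l|Z_l|^t\big)^{1/t}\le55\max_l\|Z_l\|_t.
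\end{equation}
The first step is H\"older's inequality. The second is Markov's inequality, with $q^{8/t}<55$.

\emph{Finding bad inputs.} Split $[m]$ into $J=\lceil(60/\delta)^2\rceil$ nearly equal groups. Write $\ip{\phi_l,U}=1+X_l+Y_l$. Here $X_l$ is the contribution of the other groups, and $Y_l$ is that of the other points in the group of $l$. They are asymptotically Gaussian, with variances at most $\beta$ and $\beta/J$. As $t\beta\le1$, \eqref{eq:transfer} gives $\E_\lambda X_l^2\le60^2$ and $\E_\lambda|Y_l|\le\delta$. Hence $\E_\lambda X_l<-1+2\delta$, and Cauchy--Schwarz gives
\[
\Pr_{l\sim\lambda}[X_l\le-1+3\delta]\ge(\delta/60)^2\ge1/J.
\]

\emph{A test matrix.} Fix a smooth $\psi:\R\to[0,1]$ with $|\psi'|\le2/\delta$ that equals $1$ below $-1+3\delta$ and $0$ above $-1+4\delta$. By the choice of $\delta$, a centered Gaussian of variance at most $\beta$ lies below $-1+4\delta$ with probability at most $\pi:=q^{-1-\delta}$. Put
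\[
B=\frac1D\sum_l\psi(X_l)\phi_l.
\]
Lemmas~\ref{lem:avg} and~\ref{lem:tilt}, applied to each group, give $|B|\le2J\sqrt\pi$ and $\|B\|\prec k^{-1/2}$. The failure probability is superpolynomially small. The same bounds hold for the matrix $B^{-l}$ obtained by deleting point $l$ from all sums, including those defining the $X_j$. This matrix is independent of $y^l$. By Fact~\ref{fact:clt}, $\|\ip{B^{-l},\phi_l}\|_t\le2Jt\sqrt\pi+o(1)$.

Deleting point $l$ changes the weight function of each other group by at most $2|\ip{\phi_l,\phi}|/(\delta D)$. This function has $L^2$ norm $2/(\delta\sqrt D)$, and its higher norms are $O(1/k)$. Lemma~\ref{lem:avg} gives, for all $l$ at once,
\[
\sqrt D\,\big|B-B^{-l}-\psi(X_l)\phi_l/D\big|\le(2J/\delta)\sqrt{2\beta}+o(1).
\]
Take the inner product with $\phi_l$, average over $\lambda$, and use \eqref{eq:transfer} a third time. For large $q$ we get
\[
\ip{A(\lambda),B}\ge\frac1J-110Jt\sqrt\pi-\frac{2J}\delta\sqrt{2\beta}-o(1)\ge\frac1{2J}.
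\]

\emph{Bounding $Q$.} By matrix Bernstein, $\|\sum_lv(y^l)v(y^l)^T\|\le2m$. So $|\E_\lambda v|^2\le2m|\lambda|^2=O(1)$. Each $i\notin I$ has $|\E_\lambda\iota(y_i)|^2\ge1/(4q)$, so there are only $O(1)$ such coordinates. Also $|A(\lambda)|\le2x_0$ by Lemma~\ref{lem:norm}, and $\|B\|=o(1)$. It follows that $\ip{A_I,B}\ge1/(3J)$ and $\tr B\Sigma B\le8J^2\pi+o(1)$. By Cauchy--Schwarz,
\[
Q\ge\frac{(\tr(\Sigma-\Id)B)^2}{\tr B\Sigma B}\ge\frac{q^{1+\delta}}{C_\delta}.
\]
Lemma~\ref{lem:cell} now gives a value of at least $q^{-7}\exp(q^\delta/C_\delta)$, which suffices for large $q$.
\end{proof}

\subsection{The Rounding Algorithm}

It is enough to find a rounding whose value is at least $1+c$, for some $c>0$, whenever $\lambda(P)\ge1-c$. Indeed, suppose that the SDP optimum is close enough to $1$. By Markov's inequality nearly all constraints have $\lambda(P)\ge1-c$, so the rounding beats $m/q^k$ by a constant. Otherwise the optimum is bounded away from $1$, and a random assignment has ratio greater than $m/q^k$.

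For fixed $I$, the values of our roundings are uniformly continuous in $\lambda$. So we only need a bound greater than $1$ that holds for all $\lambda$ supported on $P$.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
If $m\le D/x_0^2$, then every $\lambda$ on $P$ has $x(\lambda)\ge\sqrt{D/m}\ge x_0$. Apply Lemma~\ref{lem:conc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}, part 1]
For large $q$ and $k$ we have $\beta\le(1-\epsilon/2)/(2\ln q)$. By the previous proof we may assume $\beta\ge x_0^{-2}$. Put $\alpha=3/\delta$ and use the algorithm in Figure~\ref{fig:alg}.

\begin{figure}[h]
\framebox{\parbox{0.95\textwidth}{
\begin{enumerate}
\item With probability $\zeta^2/(\alpha\beta)$, use cell rounding with $K=q$ on all variables.
\item With the same probability, use cell rounding with $K=3$ on the $2$-balanced variables.
\item With the remaining probability, use linear rounding with parameter $\zeta$.
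\end{enumerate}}}
\caption{Rounding below the threshold.}\label{fig:alg}
\end{figure}

If a local distribution is close enough to a distribution $\lambda$ on $P$, then the set $I$ selected in step 2 is admissible for $\lambda$. By \eqref{eq:linear}, the value at $\lambda$ is $1+\zeta^2F/(\alpha\beta)+o(\zeta^2)$, where
\[
F=\alpha\ip{A(\lambda),U}+\val_q(\lambda,[k])+\val_3(\lambda,I)-2.
\]
With probability $1-o(1)$ we have $|U|\le1$. Lemma~\ref{lem:norm} then gives $\ip{A(\lambda),U}\ge-2\max(x,x_0)$, where $x=x(\lambda)$. There are three cases.
\begin{itemize}
\item If $\ip{A(\lambda),U}\ge\delta$, then $F\ge1$.
\item If $x\ge x_0$, then $F\ge x^2-2\alpha x-2$ by Lemma~\ref{lem:conc}.
\item Otherwise $F\ge\exp(q^{\delta/2})-2\alpha x_0-2$ by Lemma~\ref{lem:spread}.
\end{itemize}
For large $q$ we have $F\ge1$ in each case. A sufficiently small $\zeta$ completes the proof.
\end{proof}

\section{Hardness}\label{sec:hard}

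For $m\ge C_qk^2$, the second part of Theorem~\ref{thm:two} follows from \cite{AH11,AM09}. We may therefore assume that $\beta$ is bounded and, by passing to a subsequence, that it converges. We treat it as a constant with $\beta\ge(1+\epsilon)/(2\ln q)$. The main step is the following.

\begin{proposition}\label{prop:hard}
If $q$ is large in terms of $\epsilon$, then with probability at least $1-\epsilon/2-o(1)$ there is a distribution $\lambda$ on $P$ with uniform marginals such that every strategy satisfies
\[
\avg_lL_{A(\lambda)}(y^l)\le1.
\]
\end{proposition}

\subsection{Summing over Multigraphs}

The matrix $A(\lambda)$ will depend on the points at which we evaluate $L$. We handle this with a bound that holds at once for all matrices near a fixed one.

Fix constants $r\in(0,1)$ and $\kappa>0$. For a strategy, put $N=\sum_{d\ge1}r^dW_d$. Call $A^0\in\cH$ \emph{tame} if
\[
\max_{i,j}|A^0_{ij}|\le k^{-0.99},\qquad\|A^0\|\le k^{-0.49},\qquad|A^0|_4\le\kappa k^{-1/2},\qquad\theta_*|A^0|\le1/6.
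\]

\begin{lemma}\label{lem:expand}
For each tame $A^0$ there are functions $Z_1,Z_2\ge0$ on $[q]^k$ with
\[
\E Z_1\le200\,\theta_*|A^0|^2+o(1),\qquad\E Z_2\le C(q,r,\kappa)/k,
\]
such that the following holds. For every $y$, every strategy, and every $A\in\cH$ with $\Lambda:=\sqrt D|A-A^0|\le1/(2\theta_*)$,
\[
\big|L_A(y)-1-\theta\ip{A,\phi(y)}\big|\le\theta\big(3\theta_*\Lambda^2+Z_1(y)\big)+NZ_2(y).
\]
\end{lemma}

\begin{proof}
We may assume $N>0$ and $A\ne0$. Put $\Delta=A-A^0$ and $a=k^{-0.99}$. Then $|\Delta|=O(1/k)$, so $\sqrt2|\Delta|\le a$ and $\|A\|\le2k^{-0.49}$. In this proof $C$ may depend on $q,r,\kappa$.

\emph{Graphs with many edges.} Let $L^{(e)}$ be the sum of \eqref{eq:wick} over graphs with $e$ edges. For complex $z$ and $\zeta$ with $|\zeta|<1$, define
\[
\Psi(\zeta,z)=\E\prod_i\Big(1+z\sum_{d\ge1}\zeta^d\omega_{y_i}^{(d)}(g_i)\Big),
\]
where $g$ has covariance $(\Id+A/\|A\|)\otimes\Id_R$. By Theorem~\ref{thm:holder}, $\Psi$ is analytic and
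\[
|\Psi(\zeta,z)|\le\Big(1+|z|^2\sum_d|\zeta|^{2d}W_d\Big)^{k/2}.
\]
We have $\Psi(\|A\|^{1/2},1)=L_A(y)$, and the coefficient of $\zeta^{2e}$ at $z=1$ is $\|A\|^{-e}L^{(e)}$. In particular the expansion converges.

For $e\ge1$, the coefficient of $\zeta^{2e}$ is a polynomial in $z$ divisible by $z^2$. Take $|\zeta|^2=k^{-0.45}$ and $|z|^2=q/N\ge1$, so that $|\Psi|\le\exp(Ck^{0.55})$. Cauchy's estimate in $\zeta$ and the Schwarz lemma in $z$ give
\[
|L^{(e)}|\le N\exp(Ck^{0.55})\,(2k^{-0.04})^e.
\]
So the graphs with more than $k^{0.6}$ edges contribute $o(N/k)$. We discard them.

\emph{Grouping the other graphs.} An isolated edge $ij$ contributes the factor $\theta\,\iota(y_i)^TA_{ij}\iota(y_j)$. Call the union of the components with at least two edges the \emph{core}. If the core has $e$ edges and $n$ vertices, then $n\le3e/2$.

Expand $A=A^0+\Delta$ on every edge. On the core, also expand each block in matrix units, and expand $h_{y_i,d}$ in the $p$ coordinates of $\iota(y_i)$. The resulting tensors have norm at most $\sqrt{W_d}$.

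A \emph{shape} $\Gamma$ is a sequence of $e$ oriented edges that forms a core on $[n]$, together with a color $A^0$ or $\Delta$ for each edge and an index in $[p]$ for each vertex and each end of an edge. Consider the terms with shape $\Gamma$, with $s$ isolated $A^0$-edges and with $t$ isolated $\Delta$-edges. They sum to
\begin{equation}\label{eq:group}
\frac{c_\Gamma}{e!\,2^e\,n!}\cdot\theta^{s+t}\cdot\frac{X_{\Gamma,s,t}(y)}{s!\,t!\,2^{s+t}},\qquad |c_\Gamma|\le\prod_{i\le n}\sqrt{d_i!\,W_{d_i}}.
\end{equation}
Here $X_{\Gamma,s,t}$ is a sum over injections of the $n+2s+2t$ vertices into $[k]$. Each summand is a product of one matrix entry for each core edge, one coordinate of $\iota(y_i)$ for each core vertex, and a factor $\iota(y_i)^TA^0_{ij}\iota(y_j)$ or $\iota(y_i)^T\Delta_{ij}\iota(y_j)$ for each isolated edge. Only $c_\Gamma$ and $\theta$ depend on the strategy.

Write $X_{\Gamma,s,t}$ as an outer sum over the positions of all endpoints of $\Delta$-edges, and apply Cauchy--Schwarz to that sum. The first factor collects the $\Delta$-edges. It is at most a product of $\sqrt2|\Delta|$ for each such core edge and $\sqrt2\,p|\Delta|$ for each such isolated edge.

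The second factor is the root of the sum of squares of the inner sums, and it does not involve $\Delta$. In an inner sum, terms with different vertex sets are orthogonal for uniform $y$, and each vertex set occurs at most $(n+2s)!$ times. If the core has $e_0$ edges of color $A^0$, the second factor therefore has mean square at most
\[
(n+2s)!\;k^na^{2e_0}\,(2|A^0|^2)^s\,(k(k-1))^t.
\]
Now use $2p^2k(k-1)=4D$ and $(n+2s)!\le2^n\,n!\,16^s(s!)^2$. We obtain functions $Y_{\Gamma,s,t}$, depending on neither $\Delta$ nor the strategy, such that
\begin{equation}\label{eq:Y}
\frac{|X_{\Gamma,s,t}(y)|}{s!\,t!\,2^{s+t}}\le\Lambda^tY_{\Gamma,s,t}(y),\qquad
\|Y_{\Gamma,s,t}\|_2\le\sqrt{(2k)^nn!}\;a^e\,(3|A^0|)^s.
\end{equation}
Since $\theta_*\Lambda\le1/2$ and $3\theta_*|A^0|\le1/2$, all sums over $s$ and $t$ below are geometric.

\emph{Empty core.} The terms with $s+t\le1$ give $1+\theta\ip{A,\phi(y)}$. When $s=0$ we may take $Y=1$, so the terms with $s=0$ and $t\ge2$ contribute at most $2\theta^2\Lambda^2$. The terms with $s,t\ge1$ contribute at most $\theta^2\Lambda Y'$, for a function with $\|Y'\|_2\le12|A^0|$. The terms with $t=0$ and $s\ge2$ contribute at most $\theta^2Y''$, with $\|Y''\|_2\le18|A^0|^2$. The total is at most $\theta\theta_*(3\Lambda^2+Y'^2+Y'')$. We put $\theta_*(Y'^2+Y'')$ into $Z_1$.

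\emph{Nonempty core.} There are at most $(2p^2)^ep^n(2e)!/\prod_id_i!$ shapes with given degrees, and $\sum_{d\ge1}(d!)^{-1/2}<3$. Set the factor $\prod_i\sqrt{W_{d_i}}$ aside. By \eqref{eq:group} and \eqref{eq:Y}, the terms with given $e$ and $n$ are then dominated by a function of mean at most
\begin{equation}\label{eq:core}
(Cea)^e\sqrt{k^n/n!}\le(C'k^{0.01})^e\,(e/k)^{e-n/2}.
\end{equation}
There are three kinds of cores.
\begin{itemize}
\item \emph{At least two vertices have degree one.} Then $\prod_i\sqrt{W_{d_i}}\le p\theta q^{n/2}\le C^e\theta$. Since $n\le3e/2$ and $2\le e\le k^{0.6}$, the bounds \eqref{eq:core} sum to $o(1)$, even after multiplication by $C^e$. These terms go into $Z_1$.
\item \emph{At most one vertex has degree one, and $e\ge3$.} Then $n\le e$. Using $W_d\le Nr^{-d}$ at two vertices gives $\prod_i\sqrt{W_{d_i}}\le C^eN$. The bounds \eqref{eq:core}, multiplied by $C^e$, now sum to $O(k^{-1.47})$. These terms go into $Z_2$.
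\item \emph{The core is a double edge.} Then $|c_\Gamma|\le CN$. In the derivation of \eqref{eq:Y}, keep the actual entries in place of their bound $a$. This replaces $ka^2$ by
\[
C\big(|A^0|_4^2+|\Delta||A^0|+k|\Delta|^2\big)=O(1/k).
\]
These terms also go into $Z_2$.\qedhere
\end{itemize}
\end{proof}

\subsection{The Hard Distribution}

We now prove Proposition~\ref{prop:hard}. Put $\delta=\epsilon/10$ and $n=\lfloor\delta m\rfloor$. Split $[m]$ into $S_0,S_1,S_2$ with $|S_1|=|S_2|=n$. The set $S_0$ tells us which points of $S_1$ are bad, and the set $S_2$ corrects the marginals. A small constant $r\le1/(2q)$ and a large constant $J$ will be fixed at the end.

\paragraph{Weights on bad inputs.}
Let $\ell=\min(\beta,\sqrt\beta)$. Let $\pi$ and $\pi'$ be the probabilities that $N(0,(1-2\delta)\beta)$ is below $-1$ and below $-1-\ell$. Standard tail estimates show that $\pi/\pi'$ is bounded by an absolute constant. Fix a smooth $\psi:\R\to[0,\ell]$ with $|\psi'|\le2$ that equals $\ell$ below $-1-\ell$ and $0$ above $-1$. Define
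\[
u=\frac1D\sum_{l\in S_0}\phi_l,\qquad X=\ip{u,\phi},\qquad w=K\psi(X),\qquad K=\frac{2+2/\sqrt\delta}{\ell^2\pi'}.
\]

\paragraph{The negative pair.}
Among the $J$ pairs $\{1,2\},\{3,4\},\dots$, let $\{i_*,j_*\}$ minimize the average over $P$ of the function $\nu(y)=\ip{\iota(y_{i_*}),\iota(y_{j_*})}$. Call this average $\bar\nu$. After scaling by $\sqrt{m/p}$, the $J$ averages tend to independent standard Gaussians. So with probability $1-o(1)$, deleting any one point does not change the chosen pair. It suffices to prove the $\prec$ bounds below for each fixed pair.

\paragraph{Correcting the marginals.}
Let $\chi(y)$ list the coordinates of $v(y)$ and of the blocks $\phi(y)_{ij}$, $i<j$, that touch $i_*$ or $j_*$. These are $O(k)$ orthonormal functions. For $B\in\cH$, let $B^\circ$ be $B$ with those blocks set to zero. Write $\chi_l=\chi(y^l)$, and define
\begin{gather*}
H=\avg_{l\in S_2}\chi_l\chi_l^T,\qquad T=\avg_{l\in S_2}\phi_l^\circ\chi_l^T,\qquad \mathbf c=H^{-1}\mathbf b,\\
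\mathbf b=\avg_{l\in S_1}w(y^l)\chi_l+\avg_{l\in S_2}(1+r\nu(y^l))\chi_l-\E[r\nu\chi].
\end{gather*}
In $T$ we regard $\phi_l^\circ$ as a vector of $\cH$. Give the point $y^l$ the mass
\[
\frac{w(y^l)}n\quad(l\in S_1),\qquad\qquad\frac{1+r\nu(y^l)-\ip{\mathbf c,\chi_l}}n\quad(l\in S_2).
\]
The integral of $\chi$ against this measure is exactly $\E[r\nu\chi]$. Thus the marginals are uniform. The integral of $\phi$ has the block $r\,\Id$ at $(i_*,j_*)$, and all other blocks in these two rows are zero. Its remaining part is
\begin{equation}\label{eq:A}
A=A_{S_1}[w]^\circ+A_{S_2}[1+r\nu]^\circ-T\mathbf c.
\end{equation}

A superscript $-l$ means that the whole construction is carried out with point $l$ deleted from all sums, keeping the denominators. In particular, $A^{-l}$ is independent of $y^l$. Put $\Lambda_l=\sqrt D|A-A^{-l}|$.

\begin{lemma}\label{lem:props}
There are $\cM\le q^{-\delta}/\theta_*$ and $\kappa$, both independent of $r$ and $J$, such that the following hold with probability at least $1-1/q-o(1)$.
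\begin{enumerate}
\item The masses are nonnegative, and their sum $Z$ is at least $1$.
\item $\ip{A,U}\le-1$.
\item $\avg_l\Lambda_l^2\le\cM/\beta$, and for every $l$ we have $\Lambda_l\le\cM$ and $|A^{-l}|^2\le\cM/\beta\le\cM^2$.
\item Every $A^{-l}$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E T=0$, and the entries of $T$ are $O_\prec(1/k)$. Matrix Bernstein gives $\|T\|\prec1$ and $\|H-\Id\|\prec k^{-1/2}$. Lemma~\ref{lem:tilt} and Hoeffding's inequality give $|\mathbf b|\prec k^{-1/2}$. Hence
\begin{equation}\label{eq:Tc}
|\mathbf c|\prec k^{-1/2},\qquad|T\mathbf c|\prec k^{-1/2},\qquad\max_{i,j}|(T\mathbf c)_{ij}|\prec1/k.
\end{equation}

\emph{Part 1.} Deleting a point $l\in S_1\cup S_2$ changes $\mathbf b$ by $O(k^{-3/2})$ and $H$ by $O(1/k)$ in operator norm. So $|\mathbf c-\mathbf c^{-l}|\prec k^{-3/2}$. Since $\mathbf c^{-l}$ is independent of $y^l$, hypercontractivity gives $\ip{\mathbf c,\chi_l}\prec k^{-1/2}$. As $|r\nu|\le1/2$, the masses are nonnegative. The total mass of $S_2$ is $1+o(1)$, and that of $S_1$ is at least $K\ell\pi'-o(1)$.

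\emph{Part 2.} In $\ip{A_{S_1}[w],U}$, the points of $S_0$ and the diagonal terms contribute
\[
\avg_{l\in S_1}w(y^l)\big(X(y^l)+1\big)\le-K\ell^2\pi'+o(1).
\]
The rest is $\frac1{nD}\sum w(y^l)\ip{\phi_l,\phi_j}$, summed over $l\in S_1$ and $j\in(S_1\cup S_2)\setminus\{l\}$. Given $u$, split $w(y^l)\phi_l$ into its mean and a centered part. This shows that the sum has second moment $O(n^3+n^2D)$, so the rest is $o(1)$ in probability.

Deleting two block rows changes $A_{S_1}[w]$ by $o(1)$. Lemma~\ref{lem:avg} gives $|U|=\sqrt\beta+o(1)$ and $|A_{S_2}[1+r\nu]^\circ|\le2\sqrt{D/n}$. For the latter, note that $\E[(1+r\nu)\phi]$ lies in the deleted blocks. Together with \eqref{eq:Tc}, this gives
\[
\ip{A,U}\le-K\ell^2\pi'+2/\sqrt\delta+o(1)=-2+o(1).
\]

\emph{Part 3.} We have $\max w\le C_\delta/(\ell\pi)$ and $\|w\|_2^2\le C_\delta/(\ell^2\pi)$. By Lemma~\ref{lem:avg},
\[
|A|^2\le C_\delta\Big(\frac{1+1/\beta}{\ell^2\pi}+\frac1\beta\Big).
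\]
For $l\in S_1\cup S_2$, the estimates of Part 1 show that deleting point $l$ changes $T\mathbf c$ by $O_\prec(k^{-3/2})$. Hence $\Lambda_l\le(D/n)w(y^l)+o(1)$ on $S_1$, and $\Lambda_l\le2D/n$ on $S_2$.

For $l\in S_0$, put $w'=w-w^{-l}$. This function is independent of the points of $S_1\cup S_2$, and $|w'|\le2K|\ip{\phi_l,\phi}|/D$. It vanishes outside a set of measure $2\pi+o(1)$. Apply H\"older's inequality, and Fact~\ref{fact:clt} with $B=\phi_l/\sqrt D$ and $t=2/\delta$. This gives
\[
\sqrt D\,\|w'\|_2\le C_\delta K\pi^{(1-\delta)/2}.
\]
Put $\mathbf b'=\E[w'\chi]$, so that $|\mathbf b'|\le\|w'\|_2$. Each coordinate of $\mathbf b-\mathbf b^{-l}-\mathbf b'$ is $O_\prec(k^{-2})$. It follows that $|\mathbf c-\mathbf c^{-l}-\mathbf b'|\prec k^{-3/2}$, and so
\[
A-A^{-l}=A_{S_1}[w']^\circ-A_{S_2}[\ip{\mathbf b',\chi}]^\circ+O_\prec(k^{-3/2}).
\]
Lemma~\ref{lem:avg} applies to both terms. It gives $\Lambda_l^2\le C_\delta(1+1/\beta)\,\ell^{-4}\pi^{-1-\delta}$.

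Recall that $\ell=\beta$ for $\beta\le1$ and $\ell^2=\beta$ for $\beta\ge1$. In both cases, the bounds above imply Part 3 with
\[
\cM=C_\delta(1+1/\beta)^5\pi^{-1-\delta}.
\]
Since $\beta\ge(1+10\delta)/(2\ln q)$, we have $1/\pi\le q^{1/((1-2\delta)(1+10\delta))}\ln q$ for large $q$. Also $1+\delta\le(1-2\delta)^2(1+10\delta)$ for $\delta\le1/10$. So $\cM\le C_\delta q^{1-2\delta}(\ln q)^7$, which is at most $q^{-\delta}/\theta_*$ for large $q$.

\emph{Part 4.} By Part 3, $\theta_*|A^{-l}|\le q^{-\delta}$ and $|A-A^{-l}|=O(1/k)$. So it suffices to bound the other three norms for $A$. Lemmas~\ref{lem:avg} and~\ref{lem:tilt} with \eqref{eq:Tc} give $\max|A_{ij}|\prec1/k$ and $\|A\|\prec k^{-1/2}$.

For $|A|_4$ we take the terms of \eqref{eq:A} in turn. Lemma~\ref{lem:tilt} gives $\E|A_{S_1}[w]|_4^4=O(k^{-2})$, and this matrix does not depend on $r$ or $J$. For the second term, condition on the first $2J$ coordinates of all points. A block with $i,j>2J$ is then an average of independent centered terms of norm at most $2p$. Its fourth moment is $O(k^{-4})$, uniformly in $r$ and $J$. The other $O(k)$ blocks, and the term $T\mathbf c$, contribute $O_\prec(k^{-3})$ to the fourth power of the norm. Markov's inequality now gives a suitable $\kappa$ with failure probability $1/q+o(1)$.
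\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Let $\lambda$ be the measure above, divided by $Z\ge1$. Dividing all correlations by $Z$ has the same effect as replacing the strategy by $\E_{g'}\omega(g/\sqrt Z+\sqrt{1-1/Z}\,g')$, with $g'$ standard Gaussian. This is again a strategy. So we may work with the unnormalized correlations.

The negative pair is uncorrelated with all other coordinates. By \eqref{eq:sym}, we must show that every strategy has
\[
V:=\avg_l\Big(1+\frac{N\nu(y^l)}p\Big)L_A(y^l)-1\le0.
\]

Apply Lemma~\ref{lem:expand} at $y^l$ with $A^0=A^{-l}$. Call the resulting error terms $Z_{1,l}$ and $Z_{2,l}$. Set them to zero if $A^{-l}$ is not tame or if $|A^{-l}|^2>\cM/\beta$. Since $y^l$ is independent of $A^{-l}$,
\[
\E Z_{1,l}\le200q^{-\delta}/\beta+o(1),\qquad\E Z_{2,l}\le C(q,r,\kappa)/k.
\]
In the same way, $|\ip{A,\phi_l}|\le|\ip{A^{-l},\phi_l}|+\Lambda_l$, and the first term has conditional mean at most $|A^{-l}|$. By Lemma~\ref{lem:props} and Markov's inequality, with probability at least $1-800q^{-\delta}-3/q-o(1)$,
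\[
\avg_l(3\theta_*\Lambda_l^2+Z_{1,l})\le\frac1{2\beta},\qquad
\avg_l|\ip{A,\phi_l}|\le3q\cM,\qquad
\avg_lZ_{2,l}\le\frac{C_*}k,
\]
where $C_*=qC(q,r,\kappa)$. These events do not depend on the strategy.

Now fix $r$ so that $rq(3q\cM+1/\beta)\le1/(2\beta)$. This determines $C_*$. Then fix $J$ so large that $\bar\nu\le-2pC_*/k$ with probability at least $1-1/q-o(1)$.

We have $|\nu|\le p$ and $N\le rq\le1$. Also $\avg_l\ip{A,\phi_l}=\ip{A,U}/\beta\le-1/\beta$. Therefore
\begin{align*}
V&\le\avg_l(L_A(y^l)-1)+N\avg_l|L_A(y^l)-1|+N\bar\nu/p\\
&\le\theta\Big(-\frac1\beta+\frac1{2\beta}+rq\Big(3q\cM+\frac1\beta\Big)\Big)+N\Big(\frac{2C_*}k+\frac{\bar\nu}p\Big)\le0.
\end{align*}
For large $q$, the total failure probability is at most $\epsilon/2+o(1)$.
\end{proof}

\subsection{Dictatorship Test}

From now on $P$ and $\lambda$ are fixed as in Proposition~\ref{prop:hard}. The remaining steps follow the standard pattern of \cite{KKMO07,Rag08}. The test in Figure~\ref{fig:test} queries a function $f$ from $[q]^R$ to the simplex of distributions on $[q]$. We write $\Inf_j^{\le d}(f)$ for the sum of the low-degree influences of its $q$ coordinates.

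\begin{figure}[h]
\framebox{\parbox{0.95\textwidth}{
\begin{enumerate}
\item Draw $x_1,\dots,x_k\in[q]^R$, taking the $R$ columns independently from $\lambda$.
\item Resample each entry uniformly with probability $\gamma$.
\item Draw independent uniform permutations $\sigma_i$ of $[q]$, and then symbols $a_i\sim f(\sigma_ix_i)$.
\item Accept if $(\sigma_1^{-1}a_1,\dots,\sigma_k^{-1}a_k)\in P$.
\end{enumerate}}}
\caption{The test with noise rate $\gamma$.}\label{fig:test}
\end{figure}

\begin{theorem}\label{thm:test}
For every $\gamma>0$ there are $d$ and $\tau>0$ such that the following hold for all $R$.
\begin{description}
\item[(Yes)] A dictator passes with probability at least $1-k\gamma$.
\item[(No)] If $\Inf_j^{\le d}(f)\le\tau$ for all $j$, then $f$ passes with probability at most $m/q^k+\gamma$.
\end{description}
\end{theorem}

\begin{proof}
The first claim holds because $\lambda$ is supported on $P$.

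For the second, let $F(x)$ be the distribution of $\sigma_i^{-1}a_i$ given that step 1 produced $x_i=x$. The function $F$ commutes with permutations of $[q]$, and its low-degree influences are at most those of $f$. Its part $G$ of degree at most $d$ is within $(1-\gamma)^d$ of $F$ in $L^2$. Let $\Pi$ be the nearest point projection onto the simplex. For large $d$, the acceptance probability is within $\gamma/2$ of
\[
\sum_{y\in P}\E\prod_i\Pi(G(x_i))_{y_i}.
\]
Write $G$ as a multilinear polynomial in the vectors $\iota(x_{ij})$. The marginals of $\lambda$ are uniform, so $G(x_i)$ keeps its degree, variance and influences as a function of the columns. For small $\tau$, Theorem~\ref{thm:inv} lets us substitute Gaussians with covariance $(\Id+A(\lambda))\otimes\Id_R$, at a cost of $\gamma/2$.

The function $q\,\Pi\circ G$ is a strategy. So the sum becomes $q^{-k}\sum_{y\in P}L_{A(\lambda)}(y)$, which is at most $m/q^k$.
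\end{proof}

\subsection{Hardness Reduction}

Given a unique game, create a table $f_{u'}:[q]^R\to[q]$ of variables for each right vertex $u'$. For an edge $e=(u,u')$, put $f_e(x)=f_{u'}(x\circ\sigma_e^{-1})$. To generate a constraint, let $u$ be the left endpoint of a random edge, and draw $k$ independent edges $e_1,\dots,e_k$ at $u$. Run the test, sending its $i$th query to $f_{e_i}$.

This applies $P$ to $k$ literals. Because of the noise, two of them share a variable with probability at most $k^2(1-\gamma/2)^R$. We take $R$ large and discard such constraints, which changes all values by an arbitrarily small amount.

\subsubsection{Completeness}

Suppose that a labeling satisfies a fraction $1-\xi$ of the edges, and let each table be the dictator of its label. With probability at least $1-k\xi$, all the $f_{e_i}$ are the dictator of the label of $u$. The instance thus has value at least $1-k\xi-k\gamma$.

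\subsubsection{Soundness}

Suppose that an assignment has value greater than $m/q^k+2\gamma$. Given $u$, the acceptance probability equals that of the test on the average $f_u$ of the $f_e$ over the edges at $u$. By Theorem~\ref{thm:test}, with probability at least $\gamma$ over $u$ there is a $j$ with $\Inf_j^{\le d}(f_u)>\tau$. Label $u$ by $j$.

Influences are convex. So at least a fraction $\tau/2$ of the edges $e=(u,u')$ at such a vertex have $\Inf_{\sigma_e(j)}^{\le d}(f_{u'})\ge\tau/2$. Each table has at most $2d/\tau$ coordinates with this much influence. Label $u'$ by a random one. In expectation this satisfies at least a fraction $\gamma\tau^2/(4d)$ of the edges, which is impossible if the game has value at most $\xi<\gamma\tau^2/(4d)$.

Since $\gamma$ and $\xi$ can be arbitrarily small, $P$ is approximation resistant. This completes the proof of Theorem~\ref{thm:two}.

\end{document}
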